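\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,textwidth=6.25in,textheight=8.75in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title[Sharp tails and all densities]{The Lov\'asz Number of Random Circulant Graphs:\\ Sharp Tails and All Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_{n,p}$ be the circulant graph on $\Z_n$ in which each cyclic distance is present independently with probability $p$. Chen, Hu, Hu, Wang and Yang proved that $\E\theta(G_{n,1/2})=(1+o(1))\sqrt n$ for odd $n$. We strengthen this in two ways. First, for fixed $p$, a deviation by a constant factor has probability $e^{-\Theta(\sqrt n)}$, and we find the exact rate along the primes and along almost all orders. For example, $\Prob\{\theta(G_{n,1/2})\ge t\sqrt n\}=2^{-(t+o(1))\sqrt n}$ for prime $n$ and every $t>1$. Second, we find the sharp asymptotics, in probability and in mean, for all orders and all densities with $np(1-p)\to\infty$. For $\log n/n\ll p\ll1$ the answer is $\sqrt{2n\log(1/p)/p}$, and there is an explicit transition at logarithmic degree.
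\end{abstract}

\maketitle

\section{Introduction}

The random circulant graph $G_{n,p}$ has vertex set $\Z_n$. Each cyclic distance is selected independently with probability $p$, and two vertices are adjacent when their distance is selected. We study its Lov\'asz number $\theta(G_{n,p})$.

\medskip
\noindent\textbf{Earlier work.}
Matolcsi and Ruzsa \cite{MR}, working with the Tur\'an constant of a random set, determined $\theta(G_{n,p})$ up to logarithmic factors when $np(1-p)\ge C\log n$. For $p=1/2$ and odd $n$, Bandeira, B\l asiok, Dmitriev, Faure, Kireeva and Kunisky \cite{BBD} proved $\sqrt n\le\E\theta\le C\sqrt{n\log\log n}$ and conjectured that the lower bound is asymptotically correct. Chen, Hu, Hu, Wang and Yang \cite{CHHWY} proved the conjecture:
\begin{equation}\label{eq:source}
 \E\theta(G_{n,1/2})=(1+o(1))\sqrt n\qquad(n\text{ odd}).
\end{equation}
Their argument bounds the probability of a deviation by a constant factor only by a negative power of $\log n$. For independent edges, Potechin and Xu \cite{PX} obtained the constant one at density $1/2$, and the order of magnitude at small densities is $\sqrt{n/p}$ \cite{CO}.

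\medskip
\noindent\textbf{Main results.}
Let $\Gamma$ be a standard normal variable. For $0<p<1$, define $t_p$ by $\Prob(\Gamma>t_p)=p$, and put
\[
 \Lambda(p)=\sqrt{\frac{\E(t_p-\Gamma)_+}{\E(\Gamma-t_p)_+}}.
\]
This function is continuous, $\Lambda(p)\Lambda(1-p)=1$, and $\Lambda(p)\sim\sqrt{2\log(1/p)/p}$ as $p\to0$. In particular, $\Lambda(1/2)=1$.

\begin{thm}[Sharp tails]\label{thm:tail}
Fix $p\in(0,1)$, and let $L=L(n)\le n$ satisfy $\liminf L/\sqrt n>\Lambda(p)$. Along all integers,
\begin{equation}\label{eq:tail-all}
 (1-p)^{L}\le\Prob\{\theta(G_{n,p})\ge L\}\le(1-p)^{(1/2-o(1))L}.
\end{equation}
The upper bound is attained if $n$ has a divisor $h$ with $L\le h=(1+o(1))L$. If instead
\begin{equation}\label{eq:H}
 \text{for every fixed $C$, only $o(L)$ elements of $\Z_n$ have order at most $CL$,}
\end{equation}
then
\begin{equation}\label{eq:tail-exact}
 \Prob\{\theta(G_{n,p})\ge L\}=(1-p)^{(1+o(1))L}.
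\end{equation}
\end{thm}

The variables $\theta(G_{n,p})$ and $n/\theta(G_{n,1-p})$ have the same law, so the theorem also gives the lower tail. Condition \eqref{eq:H} holds for prime $n$ whenever $L=o(n)$. Thus, along the primes and for each fixed $t>1$,
\[
 \Prob\{\theta(G_{n,1/2})\ge t\sqrt n\}=\Prob\{\theta(G_{n,1/2})\le\sqrt n/t\}=2^{-(t+o(1))\sqrt n}.
\]
This is the cost of forcing an arithmetic progression of length $t\sqrt n$ to be independent. The rate does not tend to zero as $t\downarrow1$. The same formula holds along a set of integers of density one. Indeed, integers with a divisor within a fixed factor of $\sqrt n$ have density zero \cite{Ford}, and the divisors below $\delta\sqrt n$ have sum $O(\delta\sqrt n)$ on average.

For varying densities we need the Cram\'er transform of the cosine of a uniform angle:
\[
 \Psi(\beta)=\log\frac1{2\pi}\int_0^{2\pi}e^{\beta\cos u}\,du,\qquad
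 I(\kappa)=\sup_{\beta}\{\beta\kappa-\Psi(\beta)\}.
\]
The function $I$ is a convex increasing bijection from $[0,1)$ onto $[0,\infty)$, and $I(\kappa)\sim\kappa^2$ at zero. Put $\kappa_c=I^{-1}(2/c)$ for $c>0$, and $\kappa_0=1$.

\begin{thm}[All densities]\label{thm:all}
Let $p=p(n)$ satisfy $np(1-p)\to\infty$. The following limits hold in $L^1$, and hence in probability, along all integers.
\begin{enumerate}
\item If $np(1-p)/\log n\to\infty$, then $\theta(G_{n,p})/(\Lambda(p)\sqrt n)\to1$.
\item If $np/\log n\to c\in[0,\infty)$, then $\theta(G_{n,p})/n\to\kappa_c/(1+\kappa_c)$.
\item If $n(1-p)/\log n\to c\in[0,\infty)$, then $\theta(G_{n,p})\to1+1/\kappa_c$.
\end{enumerate}
\end{thm}

The hypothesis cannot be dropped. If $np$ has a finite positive limit, then $\theta=n$ and $\theta\le n/2$ both have positive limiting probability. Either theorem implies \eqref{eq:source}. Part (1) also shows that, for $\log n/n\ll p\ll1$, the circulant model exceeds the independent-edge model by a factor of order $\sqrt{\log(1/p)}$.

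\medskip
\noindent\textbf{Proof strategy and main ideas.}
Upper bounds on $\theta$ come from nonnegative functions with prescribed spectrum. Three ideas are used to construct and apply them.

\medskip
\noindent\textbf{Idea I: sprinkling makes certificates exact.}
A small number of fresh random distances repairs a small failure of positivity. The repair is an iterated truncation in the spirit of \cite{dLKK,LV}. It loses no power of $\log n$, so it works down to logarithmic degree and needs only a certificate of constant accuracy in the dense case.

\medskip
\noindent\textbf{Idea II: tree fields and exponential weights.}
For fixed $p$ we use the tree fields, the grafting operation and the Gaussian recursion of \cite{CHHWY}; the recursion is a form of the state evolution of message passing \cite{BM}. We adapt these tools to biased bits and prove the bounded-degree statements that we need. For $p\to0$ we use a truncated Hoffman certificate and truncated exponential weights.

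\medskip
\noindent\textbf{Idea III: large Fourier coefficients have little entropy.}
By Maurey's sampling argument, familiar from restricted isometry proofs \cite{RV,HR}, the large Fourier coefficients of a feasible function have only $e^{o(L)}$ approximate descriptions. Given the description, the rest of the problem is concentrated far more strongly than $e^{-L}$. The large coefficients are controlled by a robust cyclic version of a theorem of Kolountzakis and R\'ev\'esz \cite{KR}, which says that intervals maximize the Tur\'an constant among subsets of $\Z$ of given size.

\medskip
\noindent\textbf{Scope and organization.}
We do not determine the typical fluctuations of $\theta$, or the exact tail exponent for every order that violates \eqref{eq:H}. Section~\ref{sec:setup} fixes notation. Sections~\ref{sec:sprinkle}--\ref{sec:sparse} construct the certificates, and Section~\ref{sec:turan} proves the Tur\'an inequality. Sections~\ref{sec:tail} and~\ref{sec:mean} prove the two theorems. No result of \cite{CHHWY} is assumed.

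\section{Model and Fourier setup}\label{sec:setup}

\begin{defn}
A \emph{distance} is a set $\{d,-d\}$ with $d\in\Z_n\setminus\{0\}$. Let $\xi_d=\xi_{-d}$ be independent Bernoulli variables of mean $p$, one for each distance. We call $D=\{d\ne0:\xi_d=1\}$ a \emph{$p$-random set}, and put $N=\Z_n\setminus(D\cup\{0\})$. The graph $G_{n,p}=G_D$ joins $i$ and $j$ when $i-j\in D$.
\end{defn}

\begin{notation}
For a function $f$ on $\Z_n$, write
\[
 \av f=\frac1n\sum_kf(k),\qquad \norm f=\av{|f|^2}^{1/2},\qquad
 e_d(k)=e^{2\pi idk/n},\qquad \hat f(d)=\av{fe_{-d}}.
\]
The Euclidean norm is $\norm\cdot_2$, so $\norm f=\norm{\hat f}_2$. The \emph{spectrum} of $f$ is the support of $\hat f$. A \emph{test family} $\cZ$ is a deterministic set of at most $4n$ real functions $z$ with $\norm z\le1$, containing $\operatorname{Re}e_d$ for every $d$. Put $[f]_\cZ=\max_{z\in\cZ}|\av{fz}|$. For real even $f$, this bounds every $|\hat f(d)|$.
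\end{notation}

We use the standard identities \cite{Lov,DLV}
\begin{gather}
 \theta(G_D)=\max\{y(0):\ y\ge0\text{ even},\ \av y=1,\ \hat y|_D=0\},\label{eq:LP}\\
 \theta(G_D)\,\theta(G_N)=n.\label{eq:product}
\end{gather}
In particular, $\theta(G_D)$ decreases as $D$ grows. If $q\ge0$ has spectrum in $D\cup\{0\}$, then $\av q=\av{yq}\ge y(0)q(0)/n$ for every feasible $y$. Hence
\begin{equation}\label{eq:dual}
 \theta(G_D)\le n\av q/q(0).
\end{equation}

Besides the inequalities of Hoeffding and Bernstein, we use two probabilistic results. By hypercontractivity \cite[Chapter~10]{OD}, for fixed $p$ every fixed $L^r$ norm of a polynomial of bounded degree in the bits is at most a constant times its $L^2$ norm. By Talagrand's inequality \cite{Tal}, a convex $a$-Lipschitz function $F$ of independent $[0,1]$-valued variables satisfies
\begin{equation}\label{eq:tal}
 \Prob\{|F-m|\ge u\}\le Ce^{-cu^2/a^2},
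\end{equation}
where $m$ is its mean or a median, and $C,c>0$ are absolute.

\section{Sprinkling and exact certificates}\label{sec:sprinkle}

In this section we show that a small function can be majorized, up to a small constant, by a function with sparse random spectrum.

\begin{prop}[Sprinkling]\label{prop:sprinkle}
There is an absolute constant $C_0$ with the following property. Let $\delta,s\in(0,1)$ and $K\ge C_0\log(2/(\delta s))$. Let $r$ be a real even function with
\[
 \av{|r|+r^2}\le\frac{\delta^2s}{128K},
\]
and let $D'$ be $s$-random. With probability at least $1-2e^{-K/16}$, there is a real even $h$ with spectrum in $D'$ and $h\ge r-\delta$.

If $\delta,s,K$ are fixed and $\cZ$ is a test family, then at a further cost of $o(1)$ in probability we can also require $[h]_\cZ\le n^{o(1)}[r]_\cZ$, uniformly in $r$ and $\cZ$.
\end{prop}

\begin{proof}
For $j\ge1$ put
\[
 s_j=2^{-j}s,\qquad\delta_j=2^{-j-2}\delta,\qquad K_j=2^{j-1}K,\qquad\mu_j=\delta_j^2s_j/K_j.
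\]
We may assume that $D'$ contains independent $s_j$-random sets $D_j$. Starting from $r_1=r$, define
\[
 h_j=\frac1{s_j}\sum_{d\in D_j}\hat r_j(d)e_d,\quad
 g_j=r_j-\av{r_j}-h_j,\quad
 \psi_j=(g_j-\delta_j)_+,\quad
 r_{j+1}=\psi_j-\E_j\psi_j,
\]
where $\E_j$ averages over $D_j$ only.

\smallskip
\noindent\textbf{Step 1. The residuals decrease.}
Suppose that $\av{|r_j|+r_j^2}\le\mu_j$, as is true for $j=1$. Given $r_j$, each $g_j(k)$ is a sum of independent centered terms, one for each distance. The size of each term and the total variance are both at most $2\mu_j/s_j=2\delta_j^2/K_j$. Bernstein's inequality gives
\[
 \Prob_j\{g_j(k)\ge u\}\le\exp\Bigl(-\frac{K_ju}{8\delta_j}\Bigr)\qquad(u\ge\delta_j).
\]
Thus $\Prob_j\{\psi_j(k)>u\}\le e^{-K_j/8}e^{-u}$ for $u\ge0$. For large $C_0$, it follows that $\E_j\psi_j\le\delta_j$ and
\[
 \E_j\av{|r_{j+1}|+r_{j+1}^2}\le4e^{-K_j/8}\le e^{-K_j/16}\mu_{j+1}.
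\]
By Markov's inequality, the induction continues except with probability $e^{-K_j/16}$. Moreover, pointwise,
\[
 r_j\le h_j+\mu_j+\delta_j+\psi_j\le h_j+3\delta_j+r_{j+1}.
\]
Stop at the first $J$ with $K_J\ge16\log n$. Except with probability $ne^{-K_J/8}\le e^{-K_J/16}$, we have $\psi_J=0$ and hence $r_{J+1}\le0$. Then $h=h_1+\dots+h_J$ satisfies $h\ge r-\delta$. The failure probabilities sum to at most $2e^{-K/16}$.

\smallskip
\noindent\textbf{Step 2. The test functions.}
Given $r_j$, the map from the bits of $D_j$ to $g_j$ is affine, with Lipschitz constant at most $a_j=2[r_j]_\cZ/s_j$ into the norm $\norm\cdot$. For $z\in\cZ$, the functions $\av{g_jz}$, $\av{\psi_jz_+}$ and $\av{\psi_jz_-}$ are therefore convex and $a_j$-Lipschitz. By \eqref{eq:tal}, both $[g_j]_\cZ$ and $[r_{j+1}]_\cZ$ are at most $a_j\log n$, except with probability $O(1/n)$. Also $[h_j]_\cZ\le2[r_j]_\cZ+[g_j]_\cZ$. Since $J=O(\log\log n)$ and $1/s_J=O(\log n)$, the total loss is $\exp(O((\log\log n)^2))$.
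\end{proof}

\section{Tree fields and the dense certificate}\label{sec:dense}

In this section $p$ is fixed. Put $\sigma=\sqrt{p(1-p)}$ and $\zeta_d=(\xi_d-p)/\sigma$. Then $\zeta_d^2=1+\gamma\zeta_d$ with $\gamma=(1-2p)/\sigma$.

\begin{defn}[Tree and forest fields, after \cite{CHHWY}]
A \emph{tree} is a finite rooted tree in which every vertex is a leaf or has at least two children. A \emph{forest} is a nonempty finite disjoint union of trees. A \emph{flow} assigns a value $x_v\in\Z_n$ to each vertex, so that the value at a nonleaf is the sum of the values at its children. It is \emph{proper} if the values are nonzero and lie in distinct distances. Let $s(x)$ be the sum of the leaf values. For a forest $F$ with $\ell$ leaves, put
\[
 Z_F=n^{-\ell/2}\sum_{x\text{ proper}}e_{s(x)}\prod_v\zeta_{x_v}.
\]
This is a centered, real, even random function. A \emph{tree field} or \emph{forest field} is a finite real linear combination of the $Z_F$ over trees or forests, with coefficients independent of $n$. Define $Z_F\diamond Z_{F'}=Z_{F\sqcup F'}$ and extend bilinearly.
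\end{defn}

Implied constants may depend on $p$ and on the fields. We write $f\approx g$ if $\E\norm{f-g}^2=O(1/n)$.

Suppose that $F$ has at least two trees, and let $T$ be obtained by joining their roots to a new root. Grouping flows by the value at the new root gives
\[
 Z_T=\sum_{d\ne0}\zeta_da_F(d)e_d,
\]
where $a_F(d)=a_F(-d)$ is centered and independent of $\zeta_d$. For a linear combination $W$ of such $Z_F$, define $a_W$ by linearity.

\begin{lem}[Flow counts]\label{lem:count}
\leavevmode
\begin{enumerate}
\item A forest field $W$ satisfies $\E W(k)^2=O(1)$ and $\E|\av{Wz}|^2=O(\norm z^2/n)$, uniformly in $k$ and in deterministic $z$.
\item If all forests in $W$ have at least two trees, then $W\approx\sum_{d\ne0}a_W(d)e_d$.
\item For tree fields $f,g$, the function $C(k)=\E f(k)g(k)$ satisfies $C\approx\av C$.
\end{enumerate}
\end{lem}

\begin{proof}
Each monomial comes from $O(1)$ proper flows. Hence $\sum_xc(x)\prod_v\zeta_{x_v}$ has second moment $O(\sum_x|c(x)|^2)$. There are $n^{\ell-1}$ flows with each value of $s(x)$, which proves (1).

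The difference in (2) is a sum over flows with $s(x)=0$ or $s(x)=\pm x_v$ for some $v$. In each of these equations some leaf has coefficient one. So there are $O(n^{\ell-1})$ such flows.

For (3), take two trees with $\ell$ and $\ell'$ leaves. Then $n^{(\ell+\ell')/2}\hat C(j)$ counts pairs of proper flows with the same set of distances and with $s(x)-s(x')=j$. Such an $x$ satisfies $s(x)\pm x_v=j$ for some $v$, and it has $O(1)$ partners $x'$. For $j\ne0$, each such equation has at most $2n^{\ell-1}$ solutions. By symmetry, the number of pairs is $O(n^{\min(\ell,\ell')-1})$. Thus $\hat C(j)=O(1/n)$ for $j\ne0$, and Parseval's identity applies.
\end{proof}

Let $H_i(u;v)$ be the monic Hermite polynomials for variance $v$, so that $H_{i+1}=uH_i-ivH_{i-1}$.

\begin{lem}[Wick products]\label{lem:wick}
For tree fields $f,g$ and fixed $i,j\ge1$, uniformly in $k$,
\begin{align*}
 f^{\diamond i}(k)&=H_i\bigl(f(k);\E f(k)^2\bigr)+O_{L^2}(n^{-1/2}),\\
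 \E f^{\diamond i}(k)g^{\diamond j}(k)&=\ind_{\{i=j\}}\,i!\,\bigl(\E f(k)g(k)\bigr)^i+O(n^{-1/2}).
\end{align*}
\end{lem}

\begin{proof}
For an array $A$ indexed by tuples of distances, let $\mathsf M(A)$ be the sum of $A(d_1,\dots,d_r)\zeta_{d_1}\cdots\zeta_{d_r}$ over tuples of distinct distances. Its $L^2$ norm is $O(\norm A_2)$. For a tree $T$ we have $Z_T(k)=\mathsf M(A)$, where $A$ has one coordinate for each vertex and vanishes on tuples with a repetition. Counting flows shows that $\norm A_2=O(1)$, and that each slice with one coordinate fixed has norm $O(n^{-1/2})$.

\smallskip
\noindent\textbf{Step 1. Flattenings are small.}
Partition the vertices into nonempty sets $S,S'$, and view $A$ as a matrix accordingly. We claim that its operator norm is $O(n^{-1/2})$. Let $\mathcal H$ be the group of flows, and let $\mathcal H_S,\mathcal H_{S'}$ be the subgroups supported on $S,S'$. Bounding absolute row and column sums shows that the squared operator norm is $O(|\mathcal H_S||\mathcal H_{S'}|/|\mathcal H|)$.

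After exchanging $S$ and $S'$ if necessary, some vertex $u\in S'$ has a child in $S$. The sum of the values at the children of $u$ in $S$ is a surjective homomorphism $\mathcal H\to\Z_n$. It vanishes on $\mathcal H_{S'}$, and it vanishes on $\mathcal H_S$ by the flow condition at $u$. Thus $\mathcal H_S\oplus\mathcal H_{S'}$ has index at least $n$, proving the claim.

\smallskip
\noindent\textbf{Step 2. A product formula.}
For tree fields evaluated at $k$, we show that
\begin{equation}\label{eq:wick}
 f\cdot(f_1\diamond\dots\diamond f_i)=f\diamond f_1\diamond\dots\diamond f_i
 +\sum_{l=1}^i\E[ff_l]\mathop{\diamond}_{l'\ne l}f_{l'}+O_{L^2}(n^{-1/2}).
\end{equation}
By linearity, take single trees with arrays $A,A_1,\dots,A_i$. Let $B=A_1\otimes\dots\otimes A_i$, and let $B^\circ$ be $B$ with the entries having a repetition set to zero. The slice bound gives $\norm{B-B^\circ}_2=O(n^{-1/2})$.

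Expand $\mathsf M(A)\mathsf M(B^\circ)$ according to the partial matching formed by equal coordinates of the two arrays. In each matched pair, substitute $\zeta^2=1+\gamma\zeta$. Every resulting term is a constant times $\mathsf M$ of an array obtained by identifying matched coordinates and summing over those where $1$ was chosen. By Cauchy--Schwarz, that array has norm at most $\norm A_2\norm{B^\circ}_2$. So we may replace $B^\circ$ by $B$.

The empty matching gives the first term of \eqref{eq:wick}. If $\gamma\zeta$ is chosen in some pair, the slice bound for $A$ makes the term $O_{L^2}(n^{-1/2})$. Otherwise, choose $l$ such that $A$ and $A_l$ have a matched pair. If the matching between these two arrays omits a coordinate of either, their contraction has norm $O(n^{-1/2})$ by Step 1. What remains are the bijections between the coordinates of $A$ and of one $A_l$. These give the sum in \eqref{eq:wick}.

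\smallskip
\noindent\textbf{Step 3. Conclusion.}
Formula \eqref{eq:wick} with all factors equal is the Hermite recursion. Induction and hypercontractivity give the first assertion. Since $\E f^{\diamond i}=0$, the moments of any tree field at $k$ are Gaussian up to $O(n^{-1/2})$. Applying this to finitely many combinations of $f$ and $g$ gives the same for joint moments. The second assertion now follows from Hermite orthogonality.
\end{proof}

\begin{prop}[Dense certificate]\label{prop:dense}
Fix $p_0\in(0,1)$ and $\eps>0$. There is $0<\lambda\le\Lambda(p_0)+\eps$ such that the following holds for all large $n$, uniformly over test families $\cZ$. With probability at least $2/3$ in $G_{n,p_0}$, there is a real even $w$ with
\[
 w\ge-1,\qquad \hat w(d)=-\frac1{\lambda\sqrt n}\quad(d\in N),\qquad [w]_\cZ\le n^{-1/2+o(1)}.
\]
\end{prop}

\begin{proof}
Choose $p<p_0$ with $\Lambda(p)\le\Lambda(p_0)+\eps/2$, and put $s=p_0-p$. The $p_0$-random set contains a $p$-random set, from which we form the fields, and an independent $s$-random set $D'$. Write $t=t_p$ and
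\[
 m_-=\E(t-\Gamma)_+,\qquad m_+=\E(\Gamma-t)_+=m_--t,\qquad b=\sqrt{m_+m_-}.
\]
Fix $\delta\in(0,1)$ with $\delta\le b\eps/4$, and then a large $K$ admissible in Proposition~\ref{prop:sprinkle}. Let $\eta>0$ be small in terms of these constants.

\smallskip
\noindent\textbf{Step 1. The recursion.}
Expand $(u+t)_+=\sum_ic_iH_i(u;1)$. Gaussian integration by parts gives $c_0=m_-$, $c_1=1-p$ and $\E(\Gamma+t)_+^2=tm_-+1-p$. Therefore
\begin{equation}\label{eq:energy}
 b^2+\sum_{i\ge2}c_i^2\,i!=\sigma^2.
\end{equation}
Choose $M\ge2$ with $\sum_{i>M}c_i^2i!\le\eta$. Define tree fields by $f_0=0$ and
\[
 W_j=\sum_{i=2}^Mc_if_j^{\diamond i},\qquad
 a_j(d)=\frac b{\sqrt n}+a_{W_j}(d),\qquad
 f_{j+1}=\frac1\sigma\sum_{d\ne0}\zeta_da_j(d)e_d.
\]
Put $v_0=0$ and $v_{j+1}=\sigma^{-2}(b^2+\sum_{i=2}^Mc_i^2i!\,v_j^i)$. This sequence increases, and it is at most one by \eqref{eq:energy}. Parseval's identity, the independence of $a_j(d)$ from $\zeta_d$, and Lemma~\ref{lem:count}(2) give
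\[
 \E\av{f_{j+1}f_{j'+1}}=\sigma^{-2}\bigl(b^2+\E\av{W_jW_{j'}}\bigr)+O(n^{-1/2}).
\]
Lemmas~\ref{lem:wick} and~\ref{lem:count}(3) then show by induction that $\E f_jf_{j'}\approx v_{\min(j,j')}$ as functions of $k$. Fix $J\ge1$ with $v_{J+1}-v_J\le\eta$, and write $v=v_J$.

\smallskip
\noindent\textbf{Step 2. An approximate certificate.}
Set
\[
 w_0=\sum_{d\ne0}\Bigl(\frac{\xi_d}p\,a_J(d)-\frac b{\sqrt n}\Bigr)e_d.
\]
Then $\hat w_0(d)=-b/\sqrt n$ on $N$. Since $\xi_d/p=1+c_1\zeta_d/\sigma$,
\[
 w_0\approx W_J+c_1f_{J+1}=\sum_{i=1}^Mc_if_J^{\diamond i}+c_1(f_{J+1}-f_J).
\]
The function $u\mapsto\E(u+t+\sqrt{1-v}\,\Gamma)_+$ is nonnegative and has expansion $\sum_ic_iH_i(u;v)$. Approximate its square root by a polynomial in Gaussian $L^4$, and square. This gives a nonnegative polynomial $\Pi=\sum_i\pi_iH_i(\cdot\,;v)$ with
\[
 \sum_{i\ge0}\bigl(\pi_i-c_i\ind_{\{i\le M\}}\bigr)^2i!\,v^i\le4\eta.
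\]
Let $r=\Pi(f_J)-\pi_0-w_0$. By Lemma~\ref{lem:wick},
\[
 r\approx\sum_{i\ge1}\bigl(\pi_i-c_i\ind_{\{i\le M\}}\bigr)f_J^{\diamond i}-c_1(f_{J+1}-f_J),
 \qquad \E\norm r^2\le9\eta+o(1).
\]
So $\norm r^2\le100\eta$ with probability at least $9/10$. Each of $r$ and $w_0$ is $\approx$ a forest field. Lemma~\ref{lem:count}(1), hypercontractivity and a union bound control these fields on $\cZ$, and Markov's inequality controls the norms of the errors. Hence $[r]_\cZ,[w_0]_\cZ\le n^{-1/2+o(1)}$ with probability $1-o(1)$.

\smallskip
\noindent\textbf{Step 3. Sprinkling.}
For small $\eta$, Proposition~\ref{prop:sprinkle} applies to $r$. With overall probability at least $2/3$, we obtain $h$ with spectrum in $D'$, with $[h]_\cZ\le n^{-1/2+o(1)}$, and with
\[
 w_0+h\ge\Pi(f_J)-\pi_0-\delta\ge-(\pi_0+\delta).
\]
Take $w=(w_0+h)/(\pi_0+\delta)$ and $\lambda=(\pi_0+\delta)/b$. Since $\pi_0\le m_-+2\sqrt\eta$ and $m_-/b=\Lambda(p)$, we have $\lambda\le\Lambda(p_0)+\eps$.
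\end{proof}

\section{Sparse distance sets}\label{sec:sparse}

In this section one formula covers all densities from logarithmic degree up to $p=o(1)$.

\begin{prop}[Sparse asymptotics]\label{prop:sparse}
Suppose that $p\to0$ and $\liminf np/\log n>0$. Put $\ell=\log(1/p)$ and $\kappa_*=I^{-1}(2\ell/(np))$. Then, in probability,
\[
 \theta(G_{n,p})=(1+o(1))\frac{n\kappa_*}{1+\kappa_*}.
\]
\end{prop}

\begin{proof}
Fix a small $\eps>0$.

\smallskip
\noindent\textbf{Step 1. Independent generators.}
Let $d_1,\dots,d_M$ be independent and uniform in $\Z_n$, with $M\asymp np$, and put
\[
 S(k)=\sum_{i=1}^M\cos(2\pi kd_i/n).
\]
Let $p'\asymp p$. A Poisson number of uniform draws, with mean $-\frac n2\log(1-p')$, generates a $p'$-random set, apart from the residues $0$ and $n/2$, which occur with probability $O(p)$. So, with probability $1-o(1)$, we can couple $\{\pm d_i\}$ inside a $p'$-random set if $M\le(1-\eps)np'/2$. The reverse inclusion can be arranged if $M\ge(1+\eps)np'/2$.

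In each of the next steps, $M=(1+O(\eps))np/2$ and $\kappa$ satisfies $MI(\kappa)=(1+O(\eps))\ell$. Convexity of $I$ gives $\kappa=(1+O(\eps))\kappa_*$. Define $\beta$ by $\Psi'(\beta)=\kappa$, so $I(\kappa)=\beta\kappa-\Psi(\beta)$. Since $\ell=O(M)$, the number $\beta$ is bounded and $M\beta^2\asymp M\kappa^2\asymp\ell$.

Call $k$ \emph{regular} if its order is at least $\ell$, and let $\ind_{\rm reg}$ be the indicator of these $k$. Call $(k,k')$ \emph{generic} if $ak+a'k'\ne0$ for all integers with $0<|a|+|a'|<\ell$. There are at most $\ell^2$ irregular elements and $O(\ell^3n)$ nongeneric pairs. Outside these exceptions, the moments of degree less than $\ell$ of the corresponding cosines agree with those for independent uniform angles. The higher terms of the exponential series contribute $O(\beta^2C^\ell/\lfloor\ell\rfloor!)=o(1/M)$. Thus, for regular $k$, generic $(k,k')$ and $0\le\beta'\le2\beta$,
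\begin{equation}\label{eq:mgf}
 \E e^{-\beta'S(k)}=(1+o(1))e^{M\Psi(\beta')},\qquad
 \E e^{-\beta(S(k)+S(k'))}=(1+o(1))e^{2M\Psi(\beta)}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. The upper bound.}
Take $M=\lfloor(1-2\eps)np/2\rfloor$ and $MI(\kappa)=(1+\eps)\ell$. With probability $1-o(1)$, the set $D$ contains $\{\pm d_i\}$ and an independent $\eps p$-random set $D'$. Let $q=1+S/(\kappa M)$, and let $r$ be the negative part of $q$. For regular $k$ and $u\ge0$, \eqref{eq:mgf} gives
\[
 \Prob\{r(k)>u\}\le2e^{-\beta\kappa M(1+u)+M\Psi(\beta)}\le2p^{1+\eps}e^{-u}.
\]
For irregular $k\ne0$, Hoeffding's inequality gives $\Prob\{r(k)>0\}\le e^{-\kappa^2M/2}=o(\ell^{-2})$. Also $r(0)=0$. Hence $\av{r+r^2}\le p^{1+\eps/2}$ with probability $1-o(1)$.

Apply Proposition~\ref{prop:sprinkle} with $\delta=\eps$, $s=\eps p$ and $K=\eps^3p^{-\eps/2}/128$. The function $q+h+\eps$ is at least $q_+$, has mean $1+\eps$, and has spectrum in $D\cup\{0\}$. Since $q(0)=1+1/\kappa$, \eqref{eq:dual} gives $\theta\le(1+\eps)n\kappa/(1+\kappa)$.

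\smallskip
\noindent\textbf{Step 3. Truncated exponential weights.}
Now take $M=\lceil(1+3\eps)np/2\rceil$ and $MI(\kappa)=(1-2\eps)\ell$. Put
\[
 \omega(u)=e^{-\beta\cos u-\Psi(\beta)},\qquad \omega_i(k)=\omega(2\pi kd_i/n),\qquad Y=\prod_i\omega_i,\qquad Q=p^{-1+\eps}.
\]
Let $C_1$ be a constant bounding $\omega$ and $1/\omega$, and define
\[
 y=\min(Y,Q)\ind_{\rm reg},\qquad T=\av{Y\ind_{\{Y>Q/C_1\}}\ind_{\rm reg}}.
\]
Since $\Psi''\le1$, we have $\Psi((1+a)\beta)-(1+a)\Psi(\beta)\le aI(\kappa)+a^2\beta^2/2$. For a small fixed $a>0$, the moment of order $1+a$ in \eqref{eq:mgf} therefore gives
\[
 \E T\le CQ^{-a}\exp\bigl(aMI(\kappa)+Ma^2\beta^2/2\bigr)\le p^{c}
\]
for some constant $c>0$. It follows that $\E\av y=1+o(1)$. Using \eqref{eq:mgf} on generic pairs and $y\le Q$ on the others, we get $\E\av y^2\le1+o(1)+O(\ell^3Q/n)=1+o(1)$. Thus $\av y\to1$ in probability.

Let $y_i=\min(Y/\omega_i,Q)\ind_{\rm reg}$, which is independent of $d_i$. We have $|y-\omega_iy_i|\le|\omega_i-1|Q$, and the difference vanishes where $Y\le Q/C_1$. So $\av{|y-\omega_iy_i|}=O(\beta T)$. The choice of $\beta$ gives a Fourier series with no constant term,
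\[
 \omega(u)(\cos u+\kappa)=\sum_{j\ne0}\gamma_je^{iju},\qquad\sum_j|\gamma_j|\sqrt{|j|}=O(1).
\]
Consequently,
\[
 \hat y(d_i)+\kappa\av y=\sum_{j\ne0}\gamma_j\hat y_i(jd_i)+O(\beta T).
\]
Multiplication by $j$ is at most $|j|$-to-one on $\Z_n$. Averaging first over $d_i$ gives
\[
 \E|\hat y_i(jd_i)|^2\le\frac{|j|}n\,\E\norm{y_i}^2=O(|j|Q/n).
\]
Now $MQ/n=O(p^\eps)$, and $M\beta^2T^2\to0$ in probability. Hence
\begin{equation}\label{eq:almost}
 \sum_{i=1}^M\bigl|\hat y(d_i)+\kappa\av y\bigr|^2\longrightarrow0\quad\text{in probability}.
\end{equation}

\smallskip
\noindent\textbf{Step 4. The lower bound.}
Realize $D$ as $D_1\setminus D'$, where $D_1$ is $p/(1-\eps)$-random and $D'$ is an independent $\eps$-random set. With probability $1-o(1)$, we have $D_1\subseteq\{\pm d_i\}$. Put
\[
 y'=y+n\kappa\av y\ind_{\{0\}},\qquad r=\sum_{d\in D_1}\widehat{y'}(d)e_d.
\]
By \eqref{eq:almost}, $\norm r\to0$ in probability. Proposition~\ref{prop:sprinkle}, with $K\to\infty$ slowly, gives $h\ge r-\eps$ with spectrum in $D'$. The function $y'-r+h+\eps$ is at least $y'$, and its Fourier transform vanishes on $D$. Its mean is $(1+\kappa)\av y+\eps$. By \eqref{eq:LP},
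\[
 \theta\ge(1-o(1))\frac{n\kappa}{1+\kappa+\eps}
\]
with probability $1-o(1)$. Letting $\eps\downarrow0$ completes the proof.
\end{proof}

\section{A robust Tur\'an inequality}\label{sec:turan}

For $y\ge0$, the trivial bound $|\hat y(d)|\le\av y$ gives $\sum_{d\in A}\hat y(d)\le\av y|A|$. In this section we gain a factor of two under \eqref{eq:H}. The exact inequality for functions on $\Z$ supported in $A\cup\{0\}$ is due to \cite{KR}.

We use three results from \cite[Chapters~2 and~6]{TV}. By the Balog--Szemer\'edi--Gowers theorem, a set $B$ with at least $c|B|^3$ additive quadruples has a subset $B'$ with $|B'|\ge c'|B|$ and $|B'-B'|\le C'|B|$, where $c',C'$ depend only on $c$. By the Pl\"unnecke--Ruzsa inequality, $|B\pm B|\le K|B|$ implies $|iB-jB|\le K^{i+j}|B|$, where $jB$ is the $j$-fold sumset. By Ruzsa's covering lemma, $|S+B|\le K|B|$ implies $S\subseteq X+B-B$ for some $X$ with $|X|\le K$.

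\begin{prop}\label{prop:turan}
Suppose that $L\to\infty$ and that \eqref{eq:H} holds. Let $A\subseteq\Z_n\setminus\{0\}$ be symmetric, with $|A|=O(L)$. Let $y\ge0$ be even, with $\alpha=\av y\le1$, and suppose that $x=\hat y$ satisfies $\sum_{d\notin A}x_d^2=o(L)$. Then
\[
 \sum_{d\in A}x_d\le\frac{\alpha|A|}2+o(L).
\]
\end{prop}

\begin{proof}
Choose $\tau\to0$ so slowly that only $o(L)$ elements outside $A$ have $|x_d|>\tau$. Adding the nonzero ones to $A$ changes both sides by $o(L)$. So we may assume that $|x_d|\le\tau$ outside $A\cup\{0\}$.

Fix a small $\eps>0$. It suffices to show that every subsequence has a further subsequence on which the inequality holds with error $5\eps|A|+2\eps L+o(L)$. Constants below may depend on $\eps$. A \emph{cluster} is a sequence of symmetric sets $P\ni0$ with $|P|\asymp|2P|\asymp L$.

\smallskip
\noindent\textbf{Step 1. Separated clusters cover the large coefficients.}
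Let $B\subseteq A$ have $|B|\ge\eps L$, with $x\ge\eps$ throughout $B$ or $x\le-\eps$ throughout $B$. Let $E(B)$ be its number of additive quadruples. H\"older's inequality gives
\[
 \eps|B|\le\Bigl|\Bigl\langle y\sum_{d\in B}e_d\Bigr\rangle\Bigr|
 \le\av{y^{4/3}}^{3/4}E(B)^{1/4}\le\norm y^{1/2}E(B)^{1/4}.
\]
Since $\norm y^2=O(L)$, we get $E(B)\gtrsim L^3$. The Balog--Szemer\'edi--Gowers theorem gives $B'\subseteq B$ such that $B'\cup(-B')\cup\{0\}$ is a cluster. Removing such sets repeatedly, we cover all but $2\eps L$ elements of $\{d\in A:|x_d|\ge\eps\}$ by boundedly many clusters. Pass to a subsequence on which their number is constant.

For two clusters and a fixed $j$, writing $a+a'=(a+z)+(a'-z)$ shows that
\[
 |P+P'|\,|jP\cap jP'|\le|(j+1)P|\,|(j+1)P'|=O(L^2).
\]
If $|jP\cap jP'|\gtrsim L$ along a subsequence, then $P\cup P'$ is a cluster there, and we merge the two. After finitely many mergers we have clusters $P_1,\dots,P_r$ with
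\begin{equation}\label{eq:separated}
 |jP_i\cap jP_{i'}|=o(L)\qquad(i\ne i',\ j\text{ fixed}).
\end{equation}

\smallskip
\noindent\textbf{Step 2. An ordered, almost invariant set for each cluster.}
For a cluster $P$, the covering lemma gives $3P\subseteq X+2P$ with $|X|=O(1)$. Thus $|jP|\le j^{|X|}|2P|$, and some bounded $j$ satisfies $|(j+1)P|\le(1+\eps)|jP|$. The cluster $U=jP$ then has
\[
 |U\cap(U+d)|\ge(1-\eps)|U|\qquad(d\in P).
\]
Applying the same argument to $U$ gives a cluster $V$ with $|V\cap(V+u)|\ge(1-\eps)|V|$ for all $u\in U$.

Choose $k\in\Z_n$ with probability $|\sum_{v\in V}e_v(k)|^2/(n|V|)$, which is at most $|V|/n$. For $u\in U$,
\[
 \E\cos(2\pi ku/n)=|V\cap(V+u)|/|V|\ge1-\eps,
\]
so this cosine is nonpositive with probability at most $\eps$. Also $\Prob(kd=0)\le|V|/\operatorname{ord}(d)$. By \eqref{eq:H}, the expected number of $d\in A$ with $kd=0$ is $o(L)$. We can therefore fix $k$ which annihilates only $o(L)$ elements of $A$, and for which
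\[
 W=\{u\in U:\cos(2\pi ku/n)>0\}
\]
has at least $(1-2\eps)|U|$ elements. Put $\varphi(d)=|W\cap(W+d)|/|W|$. Then $0\le\varphi\le1$, the support of $\varphi$ lies in $2U$, and $\varphi\ge1-5\eps$ on $P$.

\smallskip
\noindent\textbf{Step 3. Greedy coloring.}
Order the elements $u\in W$ by the representative of $ku$ in $(-n/4,n/4)$. If $u'$ precedes $u$, then $k(u-u')$ has a representative in $[0,n/2)$. Since $A\cap2U$ is symmetric, each $u$ has at most $|A\cap2U|/2+o(L)$ predecessors $u'$ with $u-u'\in A$. Greedy coloring partitions $W$ into at most $|A\cap2U|/2+o(L)$ classes, none containing a difference in $A$. Split the classes into pieces of size at most $\tau^{-1/2}$. This adds only $o(L)$ classes.

Each class $C$ satisfies $\av{y|\sum_{u\in C}e_u|^2}=\sum_{u,u'\in C}x_{u-u'}\le|C|(\alpha+\sqrt\tau)$. Cauchy--Schwarz over the classes gives
\begin{equation}\label{eq:window}
 \sum_d\varphi(d)x_d=\frac1{|W|}\Bigl\langle y\Bigl|\sum_{u\in W}e_u\Bigr|^2\Bigr\rangle
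 \le\frac{\alpha|A\cap2U|}2+o(L).
\end{equation}

\smallskip
\noindent\textbf{Step 4. Summation over the clusters.}
Let $\Phi$ be the sum of the functions $\varphi$ for $P_1,\dots,P_r$. By \eqref{eq:separated} and \eqref{eq:window}, $\sum_d\Phi(d)x_d\le\alpha|A|/2+o(L)$. The terms with $d\notin A$ sum to $o(L)$, because $\norm\Phi_2^2=O(L)$. Outside $o(L)$ points we have $0\le\Phi\le1$. At those remaining points, $(1-\Phi(d))x_d\le5\eps$ if $d$ lies in a cluster or $|x_d|<\eps$. At most $2\eps L$ elements of $A$ satisfy neither condition. Hence $\sum_{d\in A}(1-\Phi(d))x_d\le5\eps|A|+2\eps L+o(L)$, as required.
\end{proof}

The proposition holds for arbitrary sequences. Its error is therefore uniform over any family of pairs $(A,y)$ that satisfy the hypotheses uniformly.

\section{Large deviations}\label{sec:tail}

In this section $p$ and $L$ are as in Theorem~\ref{thm:tail}, and $R=(\log n)^2$.

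\begin{lem}[Descriptions of feasible functions]\label{lem:net}
Let $0<m\le L$. There is a deterministic family $\mathcal G$ of $e^{o(L)}$ pairs $(A,g)$ with the following properties. Each $A\subseteq\Z_n\setminus\{0\}$ is symmetric with $|A|\le2m+o(L)$, and $g\colon\Z_n\to[-1,1]$ is even and supported on $A$. Outside an event of probability $(1-p)^m$, every $y$ feasible in \eqref{eq:LP} satisfies $\norm{\hat y-g}_2\le R$ for some $(A,g)\in\mathcal G$.
\end{lem}

\begin{proof}
For dyadic $\rho\in[1/n,1]$, let $\mathcal N_\rho$ consist of all averages of $\lceil18\rho^{-2}\log(3n)\rceil$ functions of the form $d\mapsto\cos(2\pi kd/n)$. Then $\log|\mathcal N_\rho|=O(\rho^{-2}\log^2n)$. Let $y$ be feasible and $x=\hat y$. Sampling $k$ from $y/n$ and using Hoeffding's inequality gives $\tilde x\in\mathcal N_\rho$ with $\max_d|\tilde x_d-x_d|\le\rho/3$. The set $A(\tilde x)=\{d\ne0:|\tilde x_d|>\rho/2\}$ then satisfies
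\[
 \{d\ne0:|x_d|\ge\rho\}\subseteq A(\tilde x)\subseteq N.
\]
A fixed symmetric set $A$ lies in $N$ with probability at most $(1-p)^{|A|/2}$. Take a union bound over all $\rho$ and $\tilde x$. For a constant $C=C(p)$, outside an event of probability $(1-p)^m$, every $A(\tilde x)$ contained in $N$ satisfies
\begin{equation}\label{eq:level}
 |A(\tilde x)|\le2m+C\rho^{-2}\log^2n.
\end{equation}

Choose a dyadic $\rho_0$ with $\rho_0^2\asymp(\log n)^3/L$. Let $\mathcal G$ consist of the pairs $(A(\tilde x),\tilde x\ind_{A(\tilde x)})$ with $\tilde x\in\mathcal N_{\rho_0}$ satisfying \eqref{eq:level}. For the pair associated with $y$, summing over dyadic levels gives
\[
 \norm{x-g}_2^2\le O(1)+\rho_0^2|A|+\sum_{\rho<\rho_0}4\rho^2\bigl(2m+C\rho^{-2}\log^2n\bigr)=O(\log^3n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
With probability at least $(1-p)^L$, the set $\{0,1,\dots,\lceil L\rceil-1\}$ is independent, and then $\theta\ge L$. A subgroup of order $h$ is independent with probability $(1-p)^{\lfloor h/2\rfloor}$. These facts give the lower bounds.

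For the upper bounds, put $\chi=1/2$ if \eqref{eq:H} is assumed and $\chi=1$ otherwise. For every small $\eps>0$, Proposition~\ref{prop:dense} supplies $\lambda$ with $\lambda\sqrt n\le(1-\eps)L$ for large $n$. Apply Lemma~\ref{lem:net} with $m=(1-\eps)L/(2\chi)$. It suffices to prove that $\Prob(\theta\ge L)\le2(1-p)^m$.

Proposition~\ref{prop:turan}, or the trivial bound when $\chi=1$, gives the following statement uniformly over $(A,g)\in\mathcal G$. If $y'\ge0$ is even, $\av{y'}\le1$, and $\sum_{d\notin A}\widehat{y'}(d)^2\le n^{1/4}$, then
\begin{equation}\label{eq:structured}
 \sum_{d\in A}\widehat{y'}(d)\le\av{y'}(1-\eps)L+o(L).
\end{equation}

\smallskip
\noindent\textbf{Step 1. Reduction to penalized programs.}
Outside the exceptional event of Lemma~\ref{lem:net}, \eqref{eq:structured} and Cauchy--Schwarz give
\[
 y(0)=\sum_d\hat y(d)\le(1-\eps+o(1))L+R\sqrt n
\]
for every feasible $y$. This settles the case $L\ge\sqrt n\log^3n$. From now on, assume $L\le\sqrt n\log^3n$.

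For $(A,g)\in\mathcal G$, let $\mathcal Y$ be the deterministic set of even $y\ge0$ with $\av y=1$ and $\norm{\hat y-g}_2\le R$. Discard the pair if $\mathcal Y$ is empty. Otherwise define
\[
 F_{A,g}(\xi)=\max_{y\in\mathcal Y}\Bigl\{y(0)-n^{1/8}\sum_{d\notin A\cup\{0\}}\xi_d|\hat y(d)|\Bigr\}.
\]
The penalty vanishes for feasible $y$. So $\theta\le\max_{\mathcal G}F_{A,g}$ outside the exceptional event. Each $F_{A,g}$ is convex in the bits and $2n^{1/8}R$-Lipschitz.

\smallskip
\noindent\textbf{Step 2. The median of a penalized program.}
Fix $(A,g)$ and one $y^*\in\mathcal Y$. Let $B=\{k:y^*(k)\ge n^{1/8}\}$, so $\av{\ind_B}\le n^{-1/8}$. Form a test family from the cosines, the functions $\sqrt n\,\ind_{\{k\}}$, and the normalizations of $y^*\ind_B$ and $\sum_dg_de_d$ when these are nonzero. With probability at least $2/3$, Proposition~\ref{prop:dense} gives a certificate $w$ with $[w]_\cZ\le\eta$, where $\eta=n^{-1/2+o(1)}$. We may assume $\eta\ge1/(\lambda\sqrt n)$.

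Let $y\in\mathcal Y$ be arbitrary, and put $x=\hat y$ and $\alpha=\av{y\ind_B}$. We have $\norm{y-y^*}\le2R$, $\norm{y^*}=O(\sqrt L)$ and $\max|w|\le\eta\sqrt n$. Therefore
\begin{align*}
 \Bigl|\sum_{d\in A}x_d\hat w(d)\Bigr|&\le\eta\norm g_2+\eta R\sqrt{|A|}=o(1),\\
 |\av{y\ind_Bw}|&\le\eta\norm{y^*}+2R\,\eta\sqrt n\;n^{-1/16}=o(1).
\end{align*}
The second estimate and $w\ge-1$ give $\av{yw}\ge-(1-\alpha)-o(1)$. The first estimate, Parseval's identity and the values of $\hat w$ on $N$ give
\[
 \av{yw}\le o(1)-\frac1{\lambda\sqrt n}\sum_{d\notin A}x_d+2\eta\sum_{d\in D\setminus A}|x_d|.
\]
Since $2\eta\lambda\sqrt n\le n^{1/8}$ for large $n$, we conclude that
\begin{equation}\label{eq:spread}
 \sum_{d\notin A}x_d-n^{1/8}\sum_{d\in D\setminus A}|x_d|\le(1-\alpha)(1-\eps)L+o(L).
\end{equation}

Next, $\norm{y\ind_{B^c}}\le n^{1/16}+2R$. Thus \eqref{eq:structured} applies to $y'=y\ind_B$, and replacing $y$ by $y'$ changes the sum over $A$ by $O(\sqrt L\,n^{1/16})=o(L)$. Hence
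\[
 \sum_{d\in A}x_d\le\alpha(1-\eps)L+o(L).
\]
Adding this to \eqref{eq:spread} eliminates $\alpha$. So $F_{A,g}\le(1-\eps+o(1))L$ with probability at least $2/3$, uniformly over $\mathcal G$.

\smallskip
\noindent\textbf{Step 3. Concentration.}
By Step 2 and \eqref{eq:tal}, for large $n$,
\[
 \Prob\{F_{A,g}\ge L\}\le C\exp\Bigl(-\frac{c\eps^2L^2}{n^{1/4}R^2}\Bigr)\le\exp(-n^{1/5}L).
\]
A union bound over the $e^{o(L)}$ pairs gives $\Prob(\theta\ge L)\le2(1-p)^m$. Letting $\eps\downarrow0$ proves \eqref{eq:tail-all} and \eqref{eq:tail-exact}.
\end{proof}

\section{Expectation asymptotics at all densities}\label{sec:mean}

It remains to combine the dense and sparse regimes and to pass from probability to mean.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By passing to subsequences, we may assume that $p$ converges. Suppose first that the limit lies in $(0,1)$. Theorem~\ref{thm:tail} at nearby fixed densities, together with monotonicity and \eqref{eq:product}, shows that any fixed relative deviation from $\Lambda(p)\sqrt n$ has probability $e^{-\Omega(\sqrt n)}$. Since $\theta\le n$, convergence in $L^1$ follows.

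\smallskip
\noindent\textbf{Step 1. Convergence in probability at the endpoints.}
Let $p\to0$. If $np/\log n\to\infty$, then $\kappa_*\to0$ in Proposition~\ref{prop:sparse}, and
\[
 n\kappa_*\sim\sqrt{2n\log(1/p)/p}\sim\Lambda(p)\sqrt n.
\]
If $np/\log n\to c>0$, then $\kappa_*\to\kappa_c$. If $np=o(\log n)$, comparison with small positive $c$ gives $\theta\ge(1/2-o(1))n$ in probability. Moreover, $\theta\le n/2$ by \eqref{eq:product} whenever there is an edge, and this has probability $1-o(1)$ because $np\to\infty$. The case $p\to1$ follows from \eqref{eq:product}.

\smallskip
\noindent\textbf{Step 2. Uniform integrability.}
Put $u(s)=\min\{1,\sqrt{\log(1/s)/(ns)}\}$. There is a constant $C$ such that, for all large $n$ and all $0<s\le1/3$,
\begin{equation}\label{eq:order}
 \Prob\{C^{-1}nu(s)\le\theta(G_{n,s})\le Cnu(s)\}\ge\frac12.
\end{equation}
Indeed, a sequence of counterexamples with $C\to\infty$ would have a subsequence contradicting the estimates above. When $ns=o(\log n)$, only the bounds $(1/2-o(1))n\le\theta\le n$ are needed.

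Let $p\to0$. The graph $G_{n,p}$ contains $j$ independent copies of $G_{n,p/j}$, and $u(p/j)\le ju(p)$. By \eqref{eq:order} and monotonicity,
\[
 \Prob\{\theta(G_{n,p})>Cj\,nu(p)\}\le2^{-j}\qquad(j\ge1).
\]
So $\theta(G_{n,p})/(nu(p))$ is uniformly integrable.

Let $p\to1$, and put $s=1-p$. For $1\le j\le1/(3s)$, the graph $G_{n,js}$ contains $j$ independent copies of $G_{n,s}$. By \eqref{eq:order}, all the copies have $\theta\ge nu(js)/C$ with probability at least $1/2$. Hence each copy fails with probability at most $1/j$. Since $u(js)\ge u(s)/\sqrt{j(1+\log j)}$, identity \eqref{eq:product} gives
\[
 \Prob\{u(s)\theta(G_{n,p})>C'j^{2/3}\}\le1/j.
\]
We have $\sqrt n\,u(s)=O(s^{-2/3})$. Therefore $\Prob\{u(s)\theta>x\}=O(x^{-3/2})$ for all $1\le x\le2\sqrt n\,u(s)$. The event $\theta>2\sqrt n$ has probability $e^{-\Omega(\sqrt n)}$, by Theorem~\ref{thm:tail} at density $1/2$ and monotonicity. So $u(s)\theta(G_{n,p})$ is uniformly integrable.

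In both cases the normalization agrees with that of the theorem up to bounded factors. Step 1 now gives convergence in $L^1$.
\end{proof}

\end{document}
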